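\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Mb}{\overline{\mathcal{M}}_{0,3}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\vpi}{\varpi}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\newcommand{\bra}[1]{[\![#1]\!]}
\newcommand{\pra}[1]{(\!(#1)\!)}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\qwt}{qwt}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{ithm}{Theorem}
\theoremstyle{remark}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newtheorem{claim}{Claim}[lem]

\title[Curve neighborhoods of minimal degree]
{Two-point curve neighborhoods of minimal degree and affine Richardson varieties}
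\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quantum $K$-theory, curve neighborhood, tilted Richardson variety,
quantum Bruhat graph, affine flag variety}

\begin{document}

\begin{abstract}
Let $\Gamma$ be the union of the rational curves of minimal degree that join two
opposite Schubert varieties in a flag manifold $G/P$. We prove, for all $G$ and $P$,
that $\Gamma$ has rational singularities, and that the class of its structure sheaf
is the lowest term of the product of the two Schubert classes in torus-equivariant
quantum $K$-theory. For $G/B$ we prove that $\Gamma$ is isomorphic, as a stratified
variety, to a Richardson variety in the affine flag variety. This determines the
singularities of the tilted Richardson varieties of Gao--Gao--Gao, extends their
stratification to all Lie types, and attaches a regular CW ball in $G/B$ to every
tilted Bruhat interval. The proofs rest on an orthogonality relation between the
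Taylor coefficients of curves of minimal degree.
\end{abstract}

\maketitle

\section{Introduction.}

Let $X=G/P$ be a flag manifold of a simply-connected simple complex algebraic group
$G$. For $u,v$ in the Weyl group, consider the opposite Schubert variety $X^u$ and the
Schubert variety $X_v$, with classes $\CO^u,\CO_v\in K_T(X)$. Each effective degree
$\delta$ gives a Gromov--Witten variety and a two-point curve neighborhood:
\begin{equation*}
M_\delta(u,v):=\ev_1^{-1}(X^u)\cap\ev_2^{-1}(X_v)\subset\Mb(X,\delta),\qquad
\Gamma_\delta(u,v):=\ev_3(M_\delta(u,v))\subset X.
\end{equation*}
There is a smallest degree $d=d(u,v)$ for which these are non-empty, and it is the
smallest degree occurring in the quantum product of the two Schubert classes
\cite{FW,Pos,BCLM}. We write $\Gamma(u,v):=\Gamma_d(u,v)$.

If $d=0$, then $\Gamma(u,v)$ is the Richardson variety $X^u\cap X_v$. It has rational
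singularities, and it represents $\CO^u\cdot\CO_v$. The problem treated here is
whether this remains true for $d>0$: is the lowest term of every quantum product
the class of $\Gamma(u,v)$, and does $\Gamma(u,v)$ share the geometry of a Richardson
variety? The difficulty is that $\Gamma(u,v)$ is defined as an image, so that neither
its normality nor the degree of $\ev_3$ is apparent. The closest earlier results are
the following; they are not used in our proofs.

\begin{ithm}[\cite{BCMP2}, \cite{GGG1,GGG2}]\label{ithm:known}
If $X$ is cominuscule, then every $\Gamma_\delta(u,v)$ has rational singularities,
and $(\ev_3)_*[\CO_{M_\delta(u,v)}]=[\CO_{\Gamma_\delta(u,v)}]$.
If $X=SL_n/B$, then $\Gamma(u,v)$ is stratified by the subintervals of the tilted
Bruhat interval $[u,v]$, and its cohomology class is the lowest term of the product
of $[X^u]$ and $[X_v]$ in quantum cohomology.
\end{ithm}

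The first statement, due to Buch--Chaput--Mihalcea--Perrin, extends work of
Knutson--Lam--Speyer \cite{KLS} on Grassmannians. The second is due to
Gao--Gao--Gao, who describe $\Gamma(u,v)$ by rank conditions and call it a
\emph{tilted Richardson variety}. They also construct a totally nonnegative part,
and show that it is a CW complex. To the best of our knowledge, the problem was open
for general $G/P$, and its parts on singularities and $K$-theory were open even for
$SL_n/B$. Our first result settles it (see Theorem~\ref{thm:GP}).

\begin{ithm}\label{ithm:GP}
Let $X=G/P$ and $u,v$ be arbitrary, and set $d=d(u,v)$, $\Gamma=\Gamma(u,v)$.
The map $\ev_3:M_d(u,v)\to\Gamma$ is birational. The variety $\Gamma$ is normal and
Cohen--Macaulay with rational singularities, and nef line bundles on it have no
higher cohomology. In the quantum $K$-theory ring $QK_T(X)$,
\begin{equation}
\CO^u\star\CO_v=\mathsf{Q}^d\,[\CO_\Gamma]+(\text{terms of degree}>d).
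\end{equation}
\end{ithm}

Minimality of the degree cannot be dropped; see Example~\ref{ex:sharp}.
For full flag manifolds we identify $\Gamma(u,v)$ itself (see Theorem~\ref{thm:GB}).

\begin{ithm}\label{ithm:GB}
Let $X=G/B$. Then $\Gamma(u,v)$ is isomorphic to a Richardson variety in the affine
flag variety of $G$. The isomorphism matches the Richardson subvarieties with the
$\Gamma(u',v')$, where $[u',v']$ runs over the subintervals of the tilted Bruhat
interval $[u,v]$.
\end{ithm}

Known theorems on Kac--Moody flag varieties now apply. In particular, the real locus
of $\Gamma(u,v)$ contains a regular CW ball with one cell in each stratum, and the
coordinate ring of each stratum is an upper cluster algebra
(see Corollary~\ref{cor:ball}).

Part of our argument resembles the method by which Naito and Sagaki \cite{NS} compute 3-point
invariants with a minuscule line bundle. They pass to the semi-infinite flag manifold,
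where a degree becomes a translation, and they use all weights in an orbit $W\vpi_i$.
They then break a path at an intermediate vertex, and compare its degree, one
fundamental weight at a time, with the two-point threshold. We make a similar comparison with curves in
place of paths (Lemmas~\ref{lem:order} and~\ref{lem:strata}). That controls the
extremal Pl\"ucker coordinates of a curve, which in the minuscule case are all the
coordinates. The new step, Proposition~\ref{prop:orth}, uses a Hermitian form to
control the others.

The comparison with the affine flag variety also has precedents. On the level of
posets it is due to Lam--Shimozono \cite{LS}. Affine Schubert geometry is related to
spaces of rational curves in \cite{BF,FKR}, and to charts of $G/P$ in \cite{Sni,GKL}.
The auxiliary space $R$ below is a Pl\"ucker model of a semi-infinite Richardson
variety. Kato \cite{Kat} proved normality of such varieties for the scheme structure
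defined by Weyl modules; we do not rely on this.

Section~\ref{sec:prelim} collects notation and the results that we quote.
Section~\ref{sec:main} contains the proofs, and Appendix~\ref{sec:ex} two examples.

\section{Preliminaries.}\label{sec:prelim}

\subsection{Notation for flag manifolds.}
Fix opposite Borel subgroups $B=TU$ and $B^-$ of $G$. Let $W$ be the Weyl group,
$\alpha_i$ and $\vpi_i$ ($i\in I$) the simple roots and fundamental weights, and
$\rho=\sum_i\vpi_i$. For $\xi$ in the coroot lattice $Q^\vee$ we put
$\xi_i:=\pair{\vpi_i}{\xi}$, and $\xi\le\zeta$ means $\xi_i\le\zeta_i$ for all $i$.

Let $V_i$ be the irreducible $G$-module of highest weight $\vpi_i$. The compact real
form of $G$ gives an antiholomorphic anti-involution $g\mapsto g^*$ with $B^*=B^-$,
and a positive definite Hermitian form on $V_i$, linear in the first variable, with
$(gx,y)=(x,g^*y)$. Distinct weight spaces are orthogonal. For $\lambda\in W\vpi_i$,
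let $e_\lambda$ be a unit vector spanning the weight space of weight $\lambda$.

Let $P\supset B$ be a parabolic subgroup, $W_P$ its Weyl group, $U_P^-$ the unipotent
radical of the opposite parabolic, and $I_P\subset I$ the set of nodes outside its
Levi subgroup. We regard $X=G/P$ as a subvariety of $\prod_{i\in I_P}\BP(V_i)$.
A degree is thus a tuple $\delta=(\delta_i)_{i\in I_P}$, and degrees are ordered
componentwise; for $P=B$ they are elements of $Q^\vee$. For $w$ in the set $W^P$ of
minimal coset representatives, $X^w$ and $X_w$ are the closures of $B^-wP/P$ and
$BwP/P$. The affine spaces
\begin{equation*}
\Omega_w:=wU_P^-P/P=\bigl\{([x_i])\in X \mid (x_i,e_{w\vpi_i})\ne0
\text{ for all } i\in I_P\bigr\}
\end{equation*}
form an open cover of $X$. We write $\dot w\in G$ for a lift of $w$.

\subsection{The quantum Bruhat graph.}
This directed graph \cite{BFP} has vertex set $W$. For a positive root $\alpha$, it has
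an edge $w\to ws_\alpha$ of weight $0$ if $\ell(ws_\alpha)=\ell(w)+1$, and one of
weight $\alpha^\vee$ if $\ell(ws_\alpha)=\ell(w)+1-2\pair{\rho}{\alpha^\vee}$.
By \cite[Lemma~1]{Pos}, all shortest paths from $u$ to $v$ have the same weight
$\qwt(u\Rightarrow v)$, and every other path from $u$ to $v$ has larger weight. Hence
\begin{equation}\label{eq:triangle}
\qwt(u\Rightarrow v)\le\qwt(u\Rightarrow w)+\qwt(w\Rightarrow v).
\end{equation}
The \emph{tilted Bruhat interval} $[u,v]$ is the set of vertices on shortest paths from
$u$ to $v$, with $u'\preceq v'$ if such a path visits $u'$ and then $v'$. Thus
$u'\preceq v'$ in $[u,v]$ if and only if
\begin{equation}\label{eq:tilted}
\qwt(u\Rightarrow u')+\qwt(u'\Rightarrow v')+\qwt(v'\Rightarrow v)=\qwt(u\Rightarrow v).
\end{equation}

\subsection{Gromov--Witten varieties.}
By a \emph{curve} we mean a map to $X$ from a connected tree of projective lines or
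from a point. Let $M^\circ_\delta(u,v)\subset M_\delta(u,v)$ be the set of morphisms
$f:\BP^1\to X$ of degree $\delta$ with $f(0)\in B^-uP/P$ and $f(\infty)\in BvP/P$,
the marked points being $0,\infty,1$ in this order.

\begin{thm}[\cite{FW,Pos,BCLM}]\label{thm:dist}
For $u,v\in W^P$ there is a degree $d(u,v)$ such that a curve of degree $\delta$
meeting $X^u$ and $X_v$ exists if and only if $\delta\ge d(u,v)$.
If $P=B$, then $d(u,v)=\qwt(u\Rightarrow v)$.
\end{thm}

\begin{thm}[{\cite[\S3]{BCMP1}, \cite[\S4]{BCMP2}}]\label{thm:GW}
If $M_\delta(u,v)$ is non-empty, then it is irreducible of dimension
$\ell(v)-\ell(u)+\int_\delta c_1(X)$ and has rational singularities. For
$\gamma\in K_T(X)$, the $K$-theoretic Gromov--Witten invariant
$\langle\CO^u,\CO_v,\gamma\rangle_\delta$ equals $\chi(M_\delta(u,v),\ev_3^*\gamma)$.
\end{thm}

By Kleiman transversality, $M_\delta^\circ(u,v)$ is dense in $M_\delta(u,v)$.
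The product of $QK_T(X)$ \cite{Lee} is determined by
\begin{equation}\label{eq:product}
(\!(\gamma_1\star\gamma_2,\gamma_3)\!)
=\sum_\delta\mathsf{Q}^\delta\langle\gamma_1,\gamma_2,\gamma_3\rangle_\delta,
\end{equation}
where $\mathsf{Q}$ denotes the Novikov variables, and the quantum metric
$(\!(\gamma,\gamma')\!)$ reduces at $\mathsf{Q}=0$ to the perfect pairing
$\chi(X,\gamma\gamma')$.

\subsection{Quasi-maps.}
A morphism $f:\BP^1\to X$ is given by vectors $f_i\in V_i[z]$, $i\in I_P$, without
zeros in $\BC$, each unique up to a scalar. Now let $\psi\in\Mb(X,\delta)$. Its domain
has a unique component $C_0$ on which the three marked points have distinct
projections. Identify $C_0$ with $\BP^1$ so that these are $0,\infty,1$. Let
$(\psi_i)$ be the vectors of $\psi|_{C_0}$, and let $\delta(p)$ be the degree of the
tree attached at $p\in C_0$; if there is no such tree, we regard $p$ as a tree of
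degree $0$. The formula
\begin{equation}\label{eq:collapse}
c(\psi)_i:=\Bigl[\,\prod_{p\in\BC}(z-p)^{\delta(p)_i}\,\psi_i(z)\Bigr]
\end{equation}
defines a $G$-equivariant morphism
$c:\Mb(X,\delta)\to\prod_{i\in I_P}\BP(V_i[z]_{\le\delta_i})$.
It is the map to the graph space followed by Givental's contraction; see \cite{Giv}
and \cite[Lemma~2.6]{LLY}.

\subsection{Affine Richardson varieties.}
We use the opposite Iwahori subgroups
\begin{equation*}
\bI:=\{g\in G(\BC\bra{z})\mid g(0)\in B^-\},\qquad
\bI^-:=\{g\in G(\BC[z^{-1}])\mid g(\infty)\in B\},
\end{equation*}
and set $\Fl:=G(\BC\pra{z})/\bI$. For $\xi\in Q^\vee$ let $t_\xi:=\xi(z)$, which acts
on a vector of weight $\nu$ by $z^{\pair{\nu}{\xi}}$. The affine Weyl group consists of
the $wt_\xi$, with the length and Bruhat order defined by $\bI$. For $b\le a$ put
\begin{equation*}
Y^\circ(a,b):=\bI a\bI/\bI\cap\bI^-b\bI/\bI,\qquad
Y(a,b):=\bigsqcup_{b\le b'\le a'\le a}Y^\circ(a',b').
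\end{equation*}
The intersection defining $Y^\circ(a,b)$ is non-empty exactly when $b\le a$.

\begin{thm}[\cite{KS}; see also \cite{Kum}]\label{thm:KS}
The Richardson variety $Y=Y(a,b)$ is irreducible, normal and projective, of dimension
$\ell(a)-\ell(b)$, and $Y^\circ(a,b)$ is open in it. There is an effective
$\mathbb{Q}$-divisor $\Delta$ such that $(Y,\Delta)$ is Kawamata log terminal and
$-K_Y-\Delta$ is ample. In particular, $Y$ has rational singularities.
\end{thm}

We need two standard facts. First, each double coset $WaW$ contains a unique
$t_{-\eta}$ with $\eta=\eta(a)$ dominant, and $b\le a$ implies $\eta(b)\le\eta(a)$.
Second, counting the root subgroups of $\bI$ that move the point $wt_{-\eta}\bI$ gives
\begin{equation}\label{eq:length}
\ell(wt_{-\eta})=2\pair{\rho}{\eta}-\ell(w)\qquad
\text{for $\eta$ regular dominant.}
\end{equation}

\section{Curve neighborhoods of minimal degree.}\label{sec:main}

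We fix $u,v\in W^P$, and put $d:=d(u,v)$, $M:=M_d(u,v)$, $\Gamma:=\Gamma(u,v)$. Set
\begin{equation*}
R:=c(M),\qquad R^\circ=R^\circ(u,v):=c(M_d^\circ(u,v)).
\end{equation*}
Then $R$ is an irreducible projective variety, and $R^\circ$ is a dense subset, which
we identify with $M^\circ_d(u,v)$. We write points of $R$ as $f=([f_i])_{i\in I_P}$.
The set $R^\circ$, and hence $R$, is stable under $T$ and under the rotations
$f(z)\mapsto f(sz)$, $s\in\BC^*$.

\subsection{An orthogonality relation.}

\begin{lem}\label{lem:order}
Let $i\in I_P$. Let $\varphi:(\BC,0)\to X$ be a holomorphic germ with
$\varphi(0)\in X^u$, and let $\varphi_i(z)\in V_i$ be a holomorphic lift of its $i$-th
component with $\varphi_i(0)\ne0$. Then $(\varphi_i(z),e_{v\vpi_i})$ vanishes at $0$
to order at least $d_i$.
\end{lem}

\begin{proof}
We may assume that the order $m$ is finite. It depends only on the $m$-jet of
$\varphi$. By truncating the Taylor series in a chart $\Omega_w$, we may therefore
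assume that $\varphi$ is a morphism $\BP^1\to X$, of degree $\delta$ say, and that
$\varphi_i$ is its polynomial vector. Put $p(z):=(\varphi_i(z),e_{v\vpi_i})$.

Choose a cocharacter $\sigma$ of $T$ whose minimum on the weights of $V_i$ is attained
only at $v\vpi_i$. Let $\psi:=\lim_{s\to0}\sigma(s)\varphi$ in $\Mb(X,\delta)$. Then
$\ev_1(\psi)\in X^u$ and $c(\psi)_i=[p(z)e_{v\vpi_i}]$. By \eqref{eq:collapse}, $\psi$
maps $C_0$ into the fiber $F$ of $X\to\BP(V_i)$ over $[e_{v\vpi_i}]$, and the tree
attached at $0$ has $i$-th degree $m$. This tree contains the first marked point, so
it joins $X^u$ to $F$.

The fiber $F$ is a flag manifold containing the point $vP$. Hence we can extend the
tree to $vP$ by a curve in $F$, whose $i$-th degree is $0$. The result is a curve of
$i$-th degree $m$ meeting $X^u$ and $X_v$. Theorem~\ref{thm:dist} gives $m\ge d_i$.
\end{proof}

For $i\in I_P$ and $0\le n\le d_i$, let $V_{i,n}\subset V_i$ be the span of the
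coefficients of $z^n$ in the vectors $f_i$, $f\in R$. It is $T$-stable. By density, it
is already spanned by the coefficients coming from $R^\circ$.

\begin{prop}\label{prop:orth}
The subspaces $V_{i,0},\dots,V_{i,d_i}$ are mutually orthogonal.
\end{prop}

\begin{proof}
Let $f,f'\in R^\circ$, and write $f_i=\sum_n x_nz^n$ and $f'_i=\sum_m y_mz^m$. The
orbit maps $G\to X$ are submersions. So there are holomorphic germs
$g,h:(\BC,0)\to G$ with $g(0)\in B^-$ and $h(0)\in B$, and non-vanishing scalar germs
$\epsilon,\epsilon'$, such that
\begin{equation*}
f_i(z)=\epsilon(z)\,g(z)e_{u\vpi_i},\qquad
z^{d_i}f'_i(1/z)=\epsilon'(z)\,h(z)e_{v\vpi_i}.
\end{equation*}
For small $z\ne0$ we obtain
\begin{equation}\label{eq:pairing}
\sum_{n,m}(x_n,y_m)z^{n-m}=\bigl(f_i(z),f_i'(1/\bar z)\bigr)
=z^{-d_i}\,\epsilon(z)\,\overline{\epsilon'(\bar z)}\,
\bigl(h(\bar z)^*g(z)e_{u\vpi_i},\,e_{v\vpi_i}\bigr).
\end{equation}
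The map $z\mapsto h(\bar z)^*g(z)$ is holomorphic, and its value at $0$ lies in $B^-$.
Thus Lemma~\ref{lem:order} applies to $\varphi(z):=h(\bar z)^*g(z)uP$, and shows that
\eqref{eq:pairing} has no pole at $0$. That is, $\sum_n(x_n,y_{n+k})=0$ for all $k>0$.
Replacing $f(z)$ by $f(sz)$ gives $\sum_ns^n(x_n,y_{n+k})=0$ for all $s\in\BC^*$.
Therefore $(x_n,y_m)=0$ whenever $n<m$.
\end{proof}

\begin{cor}\label{cor:embed}
The map $f\mapsto f(1)$ is an isomorphism $R\to\Gamma$, and $\ev_3:M\to\Gamma$ is
birational. For $f\in R$, the vectors $f_i$ have no zeros in $\BC^*$, and they define
a morphism $\BC^*\to X$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:orth}, setting $z=1$ is an injective linear map
$\bigoplus_nz^nV_{i,n}\to V_i$. These maps induce a closed embedding
\begin{equation*}
R\subset\prod_{i\in I_P}\BP\Bigl(\bigoplus_nz^nV_{i,n}\Bigr)
\hookrightarrow\prod_{i\in I_P}\BP(V_i).
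\end{equation*}
Its composite with $c$ agrees with $\ev_3$ on $M_d^\circ(u,v)$, hence on $M$. So its
image is $\Gamma$. Since $c$ is injective on $M_d^\circ(u,v)$, the map $\ev_3$ is
birational onto $\Gamma$. The last assertion follows by applying the rotations.
\end{proof}

\begin{rem}
Let $s\in\BC^*$ act on $V_{i,n}$ by $s^n$. This action preserves $\Gamma$, and
$f(s)=s\cdot f(1)$ for all $f\in R$. Thus the irreducible curves of minimal degree are
orbit closures of one linear $\BC^*$-action.
\end{rem}

\subsection{Lifting to the loop group.}
Let $w\in W^P$ be such that $R_w:=\{f\in R\mid f(1)\in\Omega_w\}$ is non-empty. These
sets form an affine open cover of $R$. The weight space of weight $w\vpi_i$ is a line,
and the $V_{i,n}$ are $T$-stable and orthogonal. So exactly one of them, say
$V_{i,n_i}$, is not orthogonal to $e_{w\vpi_i}$. For $f\in R_w$, the coordinate
$(f_i(z),e_{w\vpi_i})$ is therefore a non-zero multiple of $z^{n_i}$, and
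$f(\BC^*)\subset\Omega_w$. Write $f(z)=\dot w\,h_f(z)P$ with $h_f(z)\in U_P^-$, and set
\begin{equation*}
g_f:=\dot w\,h_f\,t_{\xi(w)},\qquad\text{where }\
\xi(w):=\sum_{i\in I_P}n_i\alpha_i^\vee.
\end{equation*}
As $(f,z)\mapsto f(z)$ is a morphism $R_w\times\BC^*\to\Omega_w$, this defines an
element of $G(\BC[R_w][z^{\pm1}])$. Comparing the coordinates of weight $w\vpi_i$, we
see that
\begin{equation}\label{eq:lift}
g_f\,e_{\vpi_i}\in\BC^*f_i\qquad\text{for all } i\in I_P.
\end{equation}

We say that a statement holds for \emph{deep} $\mu\in Q^\vee$ if it holds as soon as
all the $\pair{\alpha_j}{\mu}$, $j\in I$, are large enough.

\begin{lem}\label{lem:iwasawa}
For each $f\in R_w$ one can choose factorizations
\begin{equation}\label{eq:iwasawa}
g_f=k_0\,\dot u'\,t_{\xi^0}\,r_0=k_\infty\,\dot v'\,t_{\xi^\infty}\,r_\infty,
\end{equation}
with $k_0\in\bI$, $k_\infty\in\bI^-$, $u',v'\in W$, $\xi^0,\xi^\infty\in Q^\vee$ and
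$r_0,r_\infty\in U(\BC[z^{\pm1}])$, so that the following hold.
\begin{enumerate}
\item The tuple $(u',\xi^0,v',\xi^\infty)$ is constant on a dense open subset of $R_w$.
\item For deep $\mu$, uniformly in $f$, both $t_\mu r_0t_{-\mu}$ and
$t_\mu r_\infty t_{-\mu}$ lie in $\bI$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A\subset R_w$ be an irreducible closed subvariety with function field $K$, and let
$g\in G(K[z^{\pm1}])$ be the value of $g_f$ at its generic point. The map
$z\mapsto g(z)B$ extends to the affine line over $K$. Since $B$-torsors on this line
are trivial, the extension lifts to some $k\in G(K[z])$. By the Bruhat decomposition of
$k(0)$, we may assume that $k=k_0\dot u'$ with $k_0(0)\in B^-(K)$. Now $k^{-1}g$ lies in
$B(K[z^{\pm1}])$, hence in $T(K)\,t_{\xi^0}\,U(K[z^{\pm1}])$ for some $\xi^0$. Absorbing
the factor in $T(K)$ into $k_0$ gives the first factorization over $K$. The second is
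obtained in the same way, with $z^{-1}$ and $B$ in place of $z$ and $B^-$.

These factorizations involve finitely many elements of $K$. They therefore specialize
to a dense open subset of $A$, with a constant tuple and with bounded pole orders for
$r_0$ and $r_\infty$. Taking $A=R_w$ gives (1), and noetherian induction bounds the pole
orders on all of $R_w$. Conjugation by $t_\mu$ multiplies the coordinate of a positive
root $\alpha$ by $z^{\pair{\alpha}{\mu}}$, which gives (2).
\end{proof}

Apply \eqref{eq:iwasawa} to $e_{\vpi_i}$ for $i\in I_P$. By \eqref{eq:lift}, and with
$f(0)$, $f(\infty)$ understood as limits, we get
\begin{equation}\label{eq:data}
\operatorname{ord}_0f_i=\xi^0_i,\quad f(0)\in B^-u'P/P,\quad
\deg f_i=\xi^\infty_i,\quad f(\infty)\in Bv'P/P.
\end{equation}
For deep $\mu$, Lemma~\ref{lem:iwasawa}\,(2) shows that the morphism
$\Theta_w:R_w\to\Fl$, $f\mapsto g_ft_{-\mu}\bI$, satisfies
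\begin{equation}\label{eq:cell}
\Theta_w(f)\in Y^\circ(u't_{\xi^0-\mu},\,v't_{\xi^\infty-\mu}).
\end{equation}

\subsection{A retraction from an affine Richardson variety.}
Let $(\tilde u,\zeta^0,\tilde v,\zeta^\infty)$ be the generic tuple in
Lemma~\ref{lem:iwasawa}\,(1); it does not depend on $\mu$. Since $R^\circ$ is dense,
\eqref{eq:data} gives
\begin{equation}\label{eq:generic}
\tilde u\in uW_P,\quad \tilde v\in vW_P,\quad
\zeta^0_i=0,\quad\zeta^\infty_i=d_i\qquad(i\in I_P).
\end{equation}
Put $a:=\tilde ut_{\zeta^0-\mu}$, $b:=\tilde vt_{\zeta^\infty-\mu}$ and $Y:=Y(a,b)$.
By \eqref{eq:cell} and the irreducibility of $R_w$, we have $b\le a$ and
$\Theta_w(R_w)\subset Y$.

\begin{prop}\label{prop:retract}
For deep $\mu$, there is a morphism $\pi:Y\to R$ such that $\pi\circ\Theta_w$ is the
identity of $R_w$.
\end{prop}

\begin{proof}
We take $\mu$ so deep that $\mu-\zeta^0$ and $\mu-\zeta^\infty$ are regular dominant.
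Then $b\le a$ implies $\zeta^0\le\zeta^\infty$. Let $\xi$ be one of the finitely many
elements with $\zeta^0\le\xi\le\zeta^\infty$, and let $i\in I_P$. The operator
$z^{\mu_i}t_{\xi-\mu}$ acts on the weight space of $V_i$ of weight $\nu$ by $z$ to the
power $\pair{\vpi_i-\nu}{\mu}+\pair{\nu}{\xi}$. For deep $\mu$, this exponent exceeds
$d_i$ unless $\nu=\vpi_i$. Hence
\begin{equation}\label{eq:deep}
z^{\xi_i}\BC\bra{z}e_{\vpi_i}\ \subset\ z^{\mu_i}t_{\xi-\mu}V_i\bra{z}\ \subset\
z^{\xi_i}\BC\bra{z}e_{\vpi_i}+z^{d_i+1}V_i\bra{z}.
\end{equation}

For $y=g\bI\in Y$, define the lattice $L_i(y):=z^{\mu_i}gV_i\bra{z}$. Consider the
closed reduced subscheme
\begin{equation*}
Z:=\{(y,f)\in Y\times R\mid f_i\in L_i(y)\text{ for all }i\in I_P\}.
\end{equation*}
By \eqref{eq:lift}, it contains $(\Theta_w(f),f)$ for every $f\in R_w$.

\begin{claim}\label{c:inj}
The projection $Z\to Y$ is injective.
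\end{claim}

\noindent\emph{Proof of Claim~\ref{c:inj}.}
A point $y\in Y$ lies in $\bI^-b'\bI/\bI$ for some $b\le b'\le a$. We have
$\eta(b')=\mu-\xi$ with $\zeta^0\le\xi\le\zeta^\infty$. So $y$ has a representative in
$k\,t_{\xi-\mu}G(\BC\bra{z})$ for some $k\in G(\BC[z^{-1}])$. As $k$ preserves
$z^{d_i}V_i[z^{-1}]$, it follows from \eqref{eq:deep} that
\begin{equation}\label{eq:sections}
L_i(y)\cap z^{d_i}V_i[z^{-1}]
=\operatorname{span}\{z^nk\,e_{\vpi_i}\mid\xi_i\le n\le d_i\}.
\end{equation}
If $(y,f)\in Z$, then $f_i$ lies in this space, and so $f(1)=k(1)P$. By
Corollary~\ref{cor:embed}, this determines $f$. \hfill$\blacksquare$

\begin{claim}\label{c:surj}
The projection $Z\to Y$ is surjective.
\end{claim}

\noindent\emph{Proof of Claim~\ref{c:surj}.}
Let $y\in Y^\circ(a,b)$, and write $y=k_0a\bI=k_\infty b\bI$ with $k_0\in\bI$ and
$k_\infty\in\bI^-$. By \eqref{eq:generic}, the space \eqref{eq:sections} is the line
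spanned by $F_i:=z^{d_i}k_\infty e_{v\vpi_i}$. Having constant dimension, this space
varies algebraically with $y\in Y^\circ(a,b)$. By \eqref{eq:deep} with $\xi=\zeta^0$,
\begin{equation*}
F_i\in L_i(y)\subset k_0\bigl(\BC\bra{z}e_{u\vpi_i}+zV_i\bra{z}\bigr).
\end{equation*}
Thus $F_i$ is a polynomial of degree $d_i$ without zeros in $\BC^*$, and
$F_i(0)\in\BC\,k_0(0)e_{u\vpi_i}$.

The set of those $y$ for which $F_i(0)\ne0$ for all $i\in I_P$ is open. It contains
$\Theta_w(f)$ for general $f\in R_w$, so it is dense in $Y$. For such $y$, the $F_i$
define a morphism $F:\BP^1\to X$ of degree $d$, with $F(0)=k_0(0)uP$ and
$F(\infty)=k_\infty(\infty)vP$. Hence $F\in R^\circ$ and $(y,F)\in Z$. The image of $Z$
is thus dense, and it is closed. \hfill$\blacksquare$

\medskip
The map $Z\to Y$ is proper and bijective, and $Y$ is normal by Theorem~\ref{thm:KS}. By
Zariski's main theorem it is an isomorphism. We let $\pi$ be the composite
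$Y\cong Z\to R$.
\end{proof}

\subsection{Main results.}

\begin{thm}\label{thm:GP}
Let $X=G/P$ be arbitrary. Then $\ev_3:M\to\Gamma$ is birational, and:
\begin{enumerate}
\item $\Gamma$ is normal and Cohen--Macaulay, and has rational singularities;
\item $H^j(\Gamma,\mathcal{L})=0$ for all $j>0$ and all nef line bundles $\mathcal{L}$
on $\Gamma$;
\item $\langle\CO^u,\CO_v,\gamma\rangle_d=\chi(\Gamma,\gamma)$ for all
$\gamma\in K_T(X)$, and
\[
\CO^u\star\CO_v=\mathsf{Q}^d[\CO_\Gamma]+(\text{terms of degree}>d).
\]
\end{enumerate}
\end{thm}

\begin{proof}
By Corollary~\ref{cor:embed}, the map $\ev_3$ is birational, and we may identify
$\Gamma$ with $R$.

(1) Fix a chart $R_w$, and let $\pi$ be as in Proposition~\ref{prop:retract}. It is
surjective, because its image is closed and contains $R_w$. Let $Y\to R'\to R$ be its
Stein factorization. Then $R'$ is irreducible and normal, and the finite map $R'\to R$
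has a section over $R_w$. So this map is an isomorphism over $R_w$. As $w$ is
arbitrary, $R$ is normal. It follows that $R'=R$, that is, $\pi_*\CO_Y=\CO_R$.

Over $R_w$, pullback along $\Theta_w$ is a left inverse of the natural map
$\CO_R\to\mathbf{R}\pi_*\CO_Y$. Kov\'acs's criterion \cite[Theorem~1]{Kov} states that
if the source of a morphism has rational singularities and such a left inverse exists,
then the target has rational singularities. Hence $R_w$ has rational singularities, and
in particular it is Cohen--Macaulay.

(2) Apply Kawamata--Viehweg vanishing, in its relative and absolute forms, to the pair
$(Y,\Delta)$ of Theorem~\ref{thm:KS}. For $j>0$ it gives $R^j\pi_*\CO_Y=0$ and
$H^j(Y,\pi^*\mathcal{L})=0$. The assertion follows from the Leray spectral sequence.

(3) The map $\ev_3:M\to\Gamma$ is a projective birational morphism between varieties
with rational singularities. Hence $\mathbf{R}(\ev_3)_*\CO_M=\CO_\Gamma$, and
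Theorem~\ref{thm:GW} gives the first formula. By Theorems~\ref{thm:dist}
and~\ref{thm:GW}, we have $\langle\CO^u,\CO_v,\gamma\rangle_\delta=0$ unless
$\delta\ge d$. The second formula now follows from \eqref{eq:product}.
\end{proof}

Birationality likewise shows that $[\Gamma]$ is the lowest term of the product of
$[X^u]$ and $[X_v]$ in equivariant quantum cohomology. Also, by (3), the formula of
\cite{NS} in degree $d$ computes the Euler characteristics of minuscule line bundles on
$\Gamma$.

From now on we assume that $P=B$. We write $z^\xi f:=([z^{\xi_i}f_i])_{i\in I}$, and set
\[
\Gamma^\circ(u',v'):=\{f(1)\mid f\in R^\circ(u',v')\}.
\]
This is a dense subset of $\Gamma(u',v')$.

\begin{lem}\label{lem:strata}
We have $R=\bigsqcup z^{d(u,u')}R^\circ(u',v')$, where the union is over the pairs
$u'\preceq v'$ in $[u,v]$.
\end{lem}

\begin{proof}
Let $f=c(\psi)\in R$. By Corollary~\ref{cor:embed}, we have $f=z^\xi f'$ for a morphism
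$f':\BP^1\to X$, of degree $\delta$ say. Define $u',v'$ by $f'(0)\in B^-u'B/B$ and
$f'(\infty)\in Bv'B/B$. The tree of $\psi$ at $0$ has degree $\xi$ and joins $X^u$ to
$f'(0)$. A $B^-$-translate of it joins $X^u$ to the point $u'B$, so $\xi\ge d(u,u')$.
In the same way $d-\xi-\delta\ge d(v',v)$, and clearly $\delta\ge d(u',v')$. By
\eqref{eq:triangle}, all three inequalities are equalities. Hence \eqref{eq:tilted}
holds, and $f'\in R^\circ(u',v')$. The pair $(u',v')$ is determined by $f$.

Conversely, let $u'\preceq v'$ and $f'\in R^\circ(u',v')$. The union of the curves of
degree $d(u,u')$ that meet $X^u$ is closed and $B^-$-stable, and it meets $X_{u'}$. So
it contains $X^{u'}$, and in particular $f'(0)$. Similarly, a curve of degree $d(v',v)$
joins $f'(\infty)$ to $X_v$. Attach two such curves to $f'$ at $0$ and $\infty$, place
the first two marked points on them, and stabilize. By \eqref{eq:tilted} this gives a
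point of $M$, and its image under $c$ is $z^{d(u,u')}f'$.
\end{proof}

\begin{thm}\label{thm:GB}
Let $X=G/B$, let $\mu$ be deep, and put $\hat w:=wt_{d(u,w)-\mu}$ for $w\in[u,v]$. Then
$w\mapsto\hat w$ is an order-reversing isomorphism from the tilted Bruhat interval
$[u,v]$ onto the affine Bruhat interval $[\hat v,\hat u]$. There is an isomorphism
\begin{equation}
Y(\hat u,\hat v)\xrightarrow{\ \sim\ }\Gamma(u,v),
\end{equation}
defined over $\mathbb{R}$, which maps $Y^\circ(\hat u',\hat v')$ onto
$\Gamma^\circ(u',v')$ for all $u'\preceq v'$ in $[u,v]$.
\end{thm}

\begin{proof}
For $P=B$, \eqref{eq:generic} says that $a=\hat u$ and $b=\hat v$ for every chart
$R_w$. Choose $\mu$ deep for all the charts. Then $Y$ and $Z$, and hence $\pi$, do not
depend on the chart. By \eqref{eq:length} and Theorem~\ref{thm:GW},
\begin{equation*}
\dim Y=2\pair{\rho}{d}+\ell(v)-\ell(u)=\dim R.
\end{equation*}
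The section $\Theta_w$ is a closed embedding of $R_w$ into the irreducible variety
$\pi^{-1}(R_w)$, which has the same dimension. So it is an isomorphism. Therefore $\pi$
is an isomorphism, and we compose it with $R\cong\Gamma$. In the notation of the proof
of Claim~\ref{c:inj}, the composite is $y\mapsto k(1)B$. This commutes with complex
conjugation for the split real form of $G$.

Let $f\in z^{d(u,u')}R^\circ(u',v')$. By \eqref{eq:data}, its tuple in
Lemma~\ref{lem:iwasawa} is $(u',\xi^0,v',\xi^\infty)$ with $\xi^0=d(u,u')$ and
$\xi^\infty=d(u,u')+d(u',v')$. The latter equals $d(u,v')$, by \eqref{eq:triangle} and
\eqref{eq:tilted}. Thus \eqref{eq:cell} gives $\pi^{-1}(f)\in Y^\circ(\hat u',\hat v')$.
The pieces in Lemma~\ref{lem:strata} are non-empty and partition $R$, and we have just
seen that distinct pieces go into distinct strata of $Y$. Since $\pi^{-1}$ is bijective,
each piece maps onto its stratum, and every stratum occurs. In particular, the pairs
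$b'\le a'$ in $[\hat v,\hat u]$ are exactly the pairs $\hat v'\le\hat u'$ with
$u'\preceq v'$. This is the assertion about posets.
\end{proof}

\begin{cor}\label{cor:ball}
Let $X=G/B$ and $u,v\in W$.
\begin{enumerate}
\item The real locus of $\Gamma(u,v)$ contains a regular CW complex homeomorphic to a
closed ball. It has one cell for each pair $u'\preceq v'$ in $[u,v]$, and this cell is a
connected component of $\Gamma^\circ(u',v')(\mathbb{R})$. The face poset is the poset of
subintervals of $[u,v]$.
\item The coordinate ring of $\Gamma^\circ(u,v)$ is an upper cluster algebra.
\end{enumerate}
\end{cor}

\begin{proof}
Consider a Richardson variety $Y(a,b)$ in a Kac--Moody flag variety. Bao and He
\cite{BH} prove that its totally nonnegative part is a regular CW complex homeomorphic
to a closed ball. Its cells are the totally positive parts of the strata
$Y^\circ(a',b')$; these are connected components of the real loci, and their closure
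order is the inclusion of intervals. Bao and Ye \cite{BY} prove that
$\BC[Y^\circ(a,b)]$ is an upper cluster algebra. Both statements carry over by
Theorem~\ref{thm:GB}.
\end{proof}

\begin{rem}
In type $A$, we have not compared the ball in Corollary~\ref{cor:ball} with the totally
nonnegative part defined in \cite{GGG2}.
\end{rem}

\appendix
\section{Examples.}\label{sec:ex}

\begin{ex}
Let $X=SL_3/B$, $u=321$ and $v=213$. Then $d=\alpha_1^\vee+\alpha_2^\vee$, and the
shortest paths from $u$ to $v$ are $321\to231\to213$ and $321\to123\to213$. Take
$V_1=\BC^3$ with basis $\varepsilon_1,\varepsilon_2,\varepsilon_3$, and $V_2=V_1^*$.
The points of $R$ are the pairs
\begin{equation*}
f_1=x_3\varepsilon_3+z(x_1\varepsilon_1+x_2\varepsilon_2),\qquad
f_2=y_1\varepsilon_1^*+zy_3\varepsilon_3^*,\qquad x_1y_1+x_3y_3=0.
\end{equation*}
Thus $V_{1,0}=\BC\varepsilon_3$, $V_{1,1}=\BC\varepsilon_1+\BC\varepsilon_2$,
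$V_{2,0}=\BC\varepsilon_1^*$ and $V_{2,1}=\BC\varepsilon_3^*$, in agreement with
Proposition~\ref{prop:orth}. The surface $\Gamma$ consists of the flags whose plane
contains $\varepsilon_2$, and the ball of Corollary~\ref{cor:ball} is a quadrilateral.
\end{ex}

\begin{ex}\label{ex:sharp}
Let $X=G/B$ with $G$ of type $D_4$. Let $\theta$ be the highest root and $i$ the branch
node, so that $\pair{\vpi_i}{\theta^\vee}=2$. Take $u=s_\theta$ and $v=w_\circ s_i$,
where $w_\circ$ is the longest element of $W$. Then $X_v$ has the class of the Schubert
divisor $X^{s_i}$. Since $\ell(s_\theta)=2\pair{\rho}{\theta^\vee}-1$, the quantum
Chevalley formula \cite{FW} shows that the term of degree $\theta^\vee$ in the quantum
cohomology product of $[X^u]$ and $[X_v]$ is $2[X]$. Hence
$\ev_3:M_{\theta^\vee}(u,v)\to X$ has degree $2$. So both the birationality and the
first formula of Theorem~\ref{thm:GP}\,(3) can fail above the minimal degree.
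\end{ex}

\begin{thebibliography}{BCMP2}

\bibitem[BH]{BH} H.~Bao and X.~He, Product structure and regularity theorem for totally
nonnegative flag varieties, Invent. Math. 237 (2024).

\bibitem[BY]{BY} H.~Bao and J.~Y.~Ye, Upper cluster structure on Kac--Moody Richardson
varieties, preprint, 2025.

\bibitem[BF]{BF} A.~Braverman and M.~Finkelberg, Semi-infinite Schubert varieties and
quantum $K$-theory of flag manifolds, J. Amer. Math. Soc. 27 (2014).

\bibitem[BFP]{BFP} F.~Brenti, S.~Fomin, and A.~Postnikov, Mixed Bruhat operators and
Yang--Baxter equations for Weyl groups, Int. Math. Res. Not. (1999).

\bibitem[BCMP1]{BCMP1} A.~Buch, P.-E.~Chaput, L.~Mihalcea, and N.~Perrin, Finiteness of
cominuscule quantum $K$-theory, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem[BCMP2]{BCMP2} A.~Buch, P.-E.~Chaput, L.~Mihalcea, and N.~Perrin, Projected
Gromov--Witten varieties in cominuscule spaces, Proc. Amer. Math. Soc. 146 (2018).

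\bibitem[BCLM]{BCLM} A.~Buch, S.~Chung, C.~Li, and L.~Mihalcea, Euler characteristics in
the quantum $K$-theory of flag varieties, Selecta Math. 26 (2020).

\bibitem[FKR]{FKR} M.~Finkelberg, A.~Kuznetsov, and L.~Rybnikov, Towards a cluster
structure on trigonometric zastava, Selecta Math. 24 (2018).

\bibitem[FW]{FW} W.~Fulton and C.~Woodward, On the quantum product of Schubert classes,
J. Algebraic Geom. 13 (2004).

\bibitem[GKL]{GKL} P.~Galashin, S.~Karp, and T.~Lam, Regularity theorem for totally
nonnegative flag varieties, J. Amer. Math. Soc. 35 (2022).

\bibitem[GGG1]{GGG1} J.~Gao, S.~Gao, and Y.~Gao, Quantum Bruhat graphs and tilted
Richardson varieties, arXiv:2309.01309.

\bibitem[GGG2]{GGG2} J.~Gao, S.~Gao, and Y.~Gao, Tilted Richardson varieties, preprint.

\bibitem[Giv]{Giv} A.~Givental, Equivariant Gromov--Witten invariants, Int. Math. Res.
Not. (1996).

\bibitem[Kat]{Kat} S.~Kato, Frobenius splitting of Schubert varieties of semi-infinite
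flag manifolds, Forum Math. Pi 9 (2021).

\bibitem[KLS]{KLS} A.~Knutson, T.~Lam, and D.~Speyer, Positroid varieties: juggling and
geometry, Compos. Math. 149 (2013).

\bibitem[Kov]{Kov} S.~Kov\'acs, A characterization of rational singularities, Duke Math.
J. 102 (2000).

\bibitem[Kum]{Kum} S.~Kumar, Positivity in $T$-equivariant $K$-theory of flag varieties
associated to Kac--Moody groups, J. Eur. Math. Soc. 19 (2017).

\bibitem[KS]{KS} S.~Kumar and K.~Schwede, Richardson varieties have Kawamata log
terminal singularities, Int. Math. Res. Not. (2014).

\bibitem[LS]{LS} T.~Lam and M.~Shimozono, Quantum cohomology of $G/P$ and homology of
affine Grassmannian, Acta Math. 204 (2010).

\bibitem[Lee]{Lee} Y.-P.~Lee, Quantum $K$-theory, I: Foundations, Duke Math. J. 121
(2004).

\bibitem[LLY]{LLY} B.~Lian, K.~Liu, and S.-T.~Yau, Mirror principle I, Asian J. Math. 1
(1997).

\bibitem[NS]{NS} S.~Naito and D.~Sagaki, Explicit description of certain 3-point
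$K$-theoretic Gromov--Witten invariants for flag manifolds, arXiv:2608.00359.

\bibitem[Pos]{Pos} A.~Postnikov, Quantum Bruhat graph and Schubert polynomials, Proc.
Amer. Math. Soc. 133 (2005).

\bibitem[Sni]{Sni} M.~Snider, Affine patches on positroid varieties and affine pipe
dreams, Ph.D. thesis, Cornell University.

\end{thebibliography}

\end{document}
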